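\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\begin{document}
\title{Seven-coloring locally planar graphs\\ with one crossing per edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a graph drawn on a fixed surface with at most one crossing per edge is $7$-colorable if the drawing has no short non-contractible cycle. This improves the bound of eight due to Albertson and Mohar. The result follows from a theorem on maps with long handles, in which seven colors are optimal.
\end{abstract}

\section{Introduction}

A graph drawn on a surface with no short non-contractible cycle is locally planar, and one expects it to need hardly more colors than a planar graph. For drawings without crossings, five colors suffice by a theorem of Thomassen~\cite{thomassen}, and four do not~\cite{fisk}. We study the same question for {\em $1$-embedded} graphs, that is, drawings in which each edge has at most one crossing. In the plane, Ringel~\cite{ringel65} colored such graphs with seven colors, and Borodin~\cite{borodin84,borodin95} obtained the optimal bound of six. On the torus, nine colors may be needed~\cite{ringel81}. In 2006, Albertson and Mohar~\cite{am} proved that on every surface eight colors suffice if all non-contractible cycles are long. As far as we know, it has remained open whether eight can be lowered. We show that it can.

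The {\em width} of a $1$-embedded graph is the length of a shortest non-contractible cycle in the graph obtained by turning all crossings into vertices. It is infinite if there is no such cycle.

\begin{theorem}
\label{thm-main}
For every surface $\Sigma$ there is an integer $w$ such that every graph $1$-embedded in $\Sigma$ with width at least $w$ is $7$-colorable.
\end{theorem}

Since $K_6$ can be $1$-embedded in a disk, the optimal bound is six or seven. We do not decide which. Also, Albertson and Mohar allow lists, and they count only cycles that do not turn at crossings. The two notions of width differ by a factor of at most two if each crossing is enclosed by an uncrossed $4$-cycle on the ends of its edges. This is the case for the vertex-face colorings that motivate their paper, and we obtain the following.

\begin{corollary}
\label{cor-vf}
For every surface $\Sigma$ there is an integer $w$ such that the vertices and faces of every map on $\Sigma$ of face-width at least $w$ can be colored with seven colors so that adjacent or incident elements get different colors.
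\end{corollary}

We work with cyclic colorings. A {\em map} is a connected graph, possibly with loops and parallel edges, embedded in a closed surface so that all faces are open disks. A coloring of its vertices is {\em cyclic} if distinct vertices on a common face get different colors. Replacing each crossing by a face of size four turns Theorem~\ref{thm-main} into a statement about cyclic colorings. In this form we need only that the handles of the surface are long; they may be thin.

\begin{theorem}
\label{thm-handles}
There is a constant $C$ with the following property. Let $K$ be a map with faces of size at most four on a surface of Euler genus $g$. Suppose that the surface contains $\lfloor g/2\rfloor$ disjoint closed annuli whose union has a connected complement, and that each annulus contains at least $Cg$ disjoint cycles of $K$ that are non-contractible in it. Then $K$ is cyclically $7$-colorable.
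\end{theorem}

Here seven is best possible. Consider the quadrangulation $C_3\,\square\,C_m$ of the torus, which contains $m$ disjoint parallel triangles. In a cyclic $6$-coloring, consecutive triangles use complementary sets of colors. This is impossible if $m$ is odd.

Our method comes from the proof by Kr\'al' and Stacho~\cite{ks} that graphs drawn in the plane with independent crossings are $5$-colorable. They pass to faces of size four, delete a vertex, and save a color for it by identifying two of its neighbors. The pair is chosen so that their hypothesis, the disjointness of the $4$-faces, survives. Discharging then shows that a permitted reduction exists somewhere. On a surface, the hypothesis in danger is the width, which identifications reduce. We therefore label each vertex by its position along a handle and identify only vertices with equal labels. Handles then become thinner but never shorter, and a long thin handle can be cut off.

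Let us mention the other work on which we draw. Ringel's seven-color argument~\cite{ringel65} is the planar prototype of our identifications. Identifications that respect distances were used for $3$-colorings by Dvo\v r\'ak, Kr\'al' and Thomas~\cite{dkt}. Cutting a surface along well-separated cycles is the approach of~\cite{thomassen}, and permuting colors gradually with the help of a spare color goes back to Albertson~\cite{albertson} and Albertson and Hutchinson~\cite{ah}. The greedy colorings at the end of Section~\ref{sect-reduce} follow Lov\'asz's proof of Brooks' theorem~\cite{lovasz}. For list colorings in the plane, Wang and Lih~\cite{wl} proved the bound of seven for vertex-face colorings, and the bound of six is known for independent crossings~\cite{ywwl,hlwy}.

\section{Preliminaries}
\label{sect-prelim}

We prove a statement about labeled maps, Theorem~\ref{thm-labels} below, and derive the results of the introduction from it in Section~\ref{sect-proofs}. Section~\ref{sect-reduce} excludes several configurations from a minimal counterexample. In Sections~\ref{sect-rules} and~\ref{sect-final}, discharging shows that a minimal counterexample has too few vertices to carry its labeling. We refer to~\cite{mt} for standard facts about surfaces, and we use two published coloring theorems.

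\begin{theorem}[Borodin~\cite{borodin84,borodin95}, Schumacher~\cite{schumacher}]
\label{thm-known}
Every loopless graph $1$-embedded in the sphere is $6$-colorable. Every loopless graph $1$-embedded in the projective plane is $7$-colorable.
\end{theorem}

With seven colors available, the first statement leaves one to spare. This allows us to extend colorings from short boundaries.

\begin{lemma}
\label{lm-extend}
Let $H$ be a loopless graph $1$-embedded in a closed disk or annulus, with at most five vertices on each boundary curve. In the case of an annulus, suppose that vertices on different boundary curves are at distance at least $14$ in $H$. Then every proper $7$-coloring of the subgraph induced by the boundary vertices extends to $H$.
\end{lemma}

\begin{proof}
Let $B_1$ and $B_2$ be the sets of vertices on the boundary curves, where $B_2=\emptyset$ for a disk. Let $c_i$ be a color that appears most often on $B_i$, and let $X_i$ be the set of vertices of $B_i$ with this color. Then $B_i\setminus X_i$ has at most three vertices, or it has four vertices with distinct colors.

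Delete $X_1\cup X_2$ and glue a disk to each boundary curve. Inside the $i$-th disk, identify the vertices of $B_i\setminus X_i$ that have equal colors and join those that have different colors. This needs at most one crossing in each disk and creates no loop. By Theorem~\ref{thm-known}, $H-X_1-X_2$ splits into six independent classes such that two vertices of $B_i\setminus X_i$ are in the same class exactly when they have the same color. Hence there is an injective assignment $\psi_i$ of colors other than $c_i$ to the classes that agrees with the given coloring on $B_i\setminus X_i$. For a disk, we use $\psi_1$ and restore $X_1$.

For an annulus, call it a {\em move} to give one class the color that is currently unused. One class can be brought to any desired color in at most two moves, by first moving the class that holds this color. Treating the six classes in turn, we get assignments $\psi_1=\varphi_0,\varphi_1,\ldots,\varphi_{12}=\psi_2$ in which consecutive terms are equal or differ by a move. In particular, $\varphi_j$ and $\varphi_{j+1}$ never give the same color to different classes.

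Color a vertex outside $X_1\cup X_2$ at distance $\delta$ from $B_1$ according to $\varphi_j$, where $j=\min\{12,\max\{0,\delta-1\}\}$. This coloring is proper. The vertices of $B_i\setminus X_i$ and the neighbors of $X_i$ are colored by $\psi_i$, so $X_i$ can be restored with the color $c_i$.
\end{proof}

Let $K$ be a map with faces of size three and four. A {\em diagonal} is an arc inside a $4$-face that joins two opposite corners. Two distinct vertices on a common face are {\em cyclic neighbors}; they are joined by an edge or a diagonal. The word {\em neighbor} alone refers to edges.

The {\em link} of a vertex $v$ is the cyclic list of the other ends of the edges and diagonals leaving $v$. Consecutive entries of a link are joined by an edge. The length $D(v)$ of the link is the {\em cyclic degree} of $v$; repeated entries are counted. If $t(v)$ and $q(v)$ are the numbers of corners of $3$-faces and $4$-faces at $v$, then $v$ has degree $t(v)+q(v)$ and
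$$D(v)=t(v)+2q(v).$$

Let $\Gamma$ be a simple graph of girth at least six. Note that every ball of radius two in $\Gamma$ induces a tree. A {\em labeling} of a map $K$ on a surface $\Sigma$ is a function $\pi:V(K)\to V(\Gamma)$ such that any two vertices on a common face have equal or adjacent labels. Each face then carries at most two labels. A closed walk in $K$ is sent to a closed walk in $\Gamma$, with pauses allowed, and facial walks are sent to null-homotopic walks. So every closed curve in $\Sigma$ has an image in $\Gamma$ that is well defined up to homotopy. The curve is {\em trivial} if this image is null-homotopic. The labeling is {\em good} if every compact connected subsurface of $\Sigma$ in which all closed curves are trivial has Euler genus at most one.

\begin{theorem}
\label{thm-labels}
There is a constant $c\ge 3$ with the following property. If a map with faces of size at most four on a surface of Euler genus $g$ has a good labeling in a graph of girth greater than $cg$, then it is cyclically $7$-colorable.
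\end{theorem}

Each of the following operations, whenever its result is a labeled map, leaves the set of trivial curves unchanged. It therefore keeps a good labeling good.
\begin{description}
\item[(O1)] Redrawing the interior of an open disk bounded by a closed walk of the map. Indeed, every closed curve is homotopic to a walk in the unchanged part.
\item[(O2)] Contracting an edge whose ends are distinct and have equal labels. Images of walks do not change.
\item[(O3)] Relabeling one vertex that is incident with no loop. The image of each passage through this vertex changes by a closed walk of length at most four, which is null-homotopic in $\Gamma$.
\end{description}

We also need to fill holes without adding vertices.

\begin{lemma}
\label{lm-fill}
Suppose that consecutive corners of a face have equal or adjacent labels, and that all its labels lie in a ball of radius two in $\Gamma$. Then edges can be added to split the face into faces of size at most three, on each of which the labels are pairwise equal or adjacent.
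\end{lemma}

\begin{proof}
Root the ball at its center. While the face has size at least four, take a corner whose label $x$ is farthest from the root. Each of the two corners next to it has label $x$ or the parent of $x$. Join these two corners, which cuts off a triangle, and repeat.
\end{proof}

The constant $c$ is determined in Section~\ref{sect-final}. Suppose that Theorem~\ref{thm-labels} fails for some $\Gamma$. Choose a counterexample $K$, on a surface $\Sigma$ and with a good labeling $\pi$, that minimizes first the Euler genus $g$, then the number of vertices, and then the number of edges. It is fixed until the end of Section~\ref{sect-final}. Let $G$ be the simple graph on $V(K)$ in which cyclic neighbors are adjacent. A {\em coloring} means a proper $7$-coloring of $G$ or of an induced subgraph.

The graph $G$ is $1$-embedded in $\Sigma$, so $g\ge 2$ by Theorem~\ref{thm-known}. All faces of $K$ have size three or four. Indeed, as $g\ge2$, a face of size at most two has an edge that separates it from another face, and deleting this edge gives a smaller counterexample. Consequently, every disk bounded by a cycle of length one or two contains a vertex in its interior.

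\section{Reducible configurations}
\label{sect-reduce}

We start by showing that most vertices can be removed.

\begin{lemma}
\label{lm-delete}
If a vertex $v$ is incident with no loop, then $G-v$ has a coloring.
\end{lemma}

\begin{proof}
Suppose that no neighbor of $v$ has the label $\pi(v)$. Consecutive neighbors share a face with $v$, so all neighbors have the same label $x$, and the faces at $v$ carry only the labels $x$ and $\pi(v)$. Relabel $v$ by $x$, using (O3).

We may thus assume that some neighbor $u$ has the same label as $v$. Contract $uv$ by (O2). The new map is cyclically $7$-colorable by minimality, and cyclic neighbors other than $v$ are still cyclic neighbors in it.
\end{proof}

The {\em weight} of a walk composed of edges and diagonals is its number of edges plus twice its number of diagonals. A {\em ring} is a simple closed curve formed by such a walk of weight at most five.

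\begin{lemma}
\label{lm-disk}
Let $\Delta$ be an open disk bounded by a closed walk of weight at most five whose diagonals lie in distinct faces. Then $\Delta$ contains no vertex.
\end{lemma}

\begin{proof}
For each diagonal of the walk, add to $\Delta$ the diagonal and the half of its face that lies outside $\Delta$. Now $\Delta$ is bounded by a closed walk in $K$ of length at most five.

Suppose that $\Delta$ contains a vertex. Then it contains a vertex $u$ incident with no loop: if some vertex in $\Delta$ has a loop, take $u$ inside an innermost such loop. Color $G-u$ by Lemma~\ref{lm-delete} and uncolor all vertices in $\Delta$. Cut $\Delta$ out as a closed disk with at most five boundary vertices, some of which may be copies of one vertex of $K$. Apply Lemma~\ref{lm-extend} to the edges and diagonals in this disk that join distinct vertices of $K$. This yields a coloring of $G$, a contradiction.
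\end{proof}

Non-contractible rings may exist, but few vertices meet all of them.

\begin{lemma}
\label{lm-hit}
There is a set $Q$ of at most $1500g$ vertices such that every ring avoiding $Q$ bounds a disk with no vertex in its interior.
\end{lemma}

\begin{proof}
We first show that $K$ does not contain $15$ disjoint homotopic non-contractible cycles of length at most five. Such cycles are two-sided and can be numbered $C_0,\ldots,C_{14}$ so that $C_0$ and $C_{14}$ bound an annulus $A$ containing the others in order. Remove the open annulus between $C_1$ and $C_{13}$ inside $A$, cap the two holes with disks, and fill the caps by Lemma~\ref{lm-fill}. We obtain one surface of Euler genus $g-2$, or two surfaces of positive Euler genera with sum $g$.

The inherited labelings are good. Indeed, a subsurface of a new surface can be punctured and then isotoped off the caps. It becomes a subsurface of $\Sigma$ of the same genus, and its curves remain trivial if they were trivial. By minimality, the new maps are cyclically $7$-colorable. Uncolor the interior of $A$. No face incident with a vertex that is still colored was removed, so the remaining coloring is proper in $G$. Every path of $G$ drawn in $A$ from $C_0$ to $C_{14}$ meets all the cycles $C_j$. Hence Lemma~\ref{lm-extend} extends the coloring to $G$, a contradiction.

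Take a maximal family of disjoint non-contractible cycles of length at most five, and let $P$ be the set of their vertices. Disjoint non-contractible cycles on $\Sigma$ fall into at most $3g$ homotopy classes~\cite{mm} (see also~\cite[Section 4.2]{mt}). Thus $|P|\le 5\cdot14\cdot3g=210g$. By maximality, every closed walk of length at most five in $K-P$ is contractible.

Call a $4$-face {\em exceptional} if two opposite corners are in $P$ and the other two are not. Let $F$ be the graph on $P$ that has one edge for each exceptional face, namely the diagonal between its corners in $P$. Suppose that a face of $F$ is a disk of size at most two. As $g\ge2$, its boundary does not use a diagonal twice. It contains a corner of an exceptional face in its interior, contrary to Lemma~\ref{lm-disk}. So at most $2|E(F)|/3$ faces of $F$ are disks, and Euler's formula gives $|E(F)|\le3(|P|+g)$.

Let $Q$ consist of $P$ and the vertices of all exceptional faces. Then $|Q|\le 7|P|+6g\le1500g$. Consider a ring avoiding $Q$. For each of its diagonals, one of the other two corners of the face is outside $P$. Rerouting through these corners gives a homotopic closed walk of length at most five in $K-P$. Hence the ring is contractible and bounds a disk, which contains no vertex by Lemma~\ref{lm-disk}.
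\end{proof}

We fix such a set $Q$. Away from $Q$, the map has no degeneracies.

\begin{lemma}
\label{lm-local}
Let $v\notin Q$.
\begin{enumerate}
\item[(a)] The vertex $v$ is incident with no loop and has at least seven distinct cyclic neighbors.
\item[(b)] If the link of $v$ avoids $Q$, then its entries are distinct and differ from $v$.
\item[(c)] Let $a,b\notin Q$ be distinct cyclic neighbors of $v$, where $va$ is an edge and $vb$ is an edge or a diagonal. Suppose that on each side of the path $avb$ some edge leads from $v$ to a vertex other than $a$ and $b$. Then $a$ and $b$ are not cyclic neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A loop at $v$ would bound a disk without interior vertices, which is impossible. So $G-v$ has a coloring by Lemma~\ref{lm-delete}, and this coloring does not extend to $v$.

(b) Otherwise, there is a ring avoiding $Q$ that consists of one diagonal from $v$ to itself, or of two edges or diagonals from $v$ to one vertex $a$. It bounds a disk without interior vertices, so it is not a pair of edges. Take a diagonal of the ring. The corner of its face on the side of the disk lies on the ring. This gives a loop at $v$ or $a$, contrary to (a).

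(c) Otherwise, an edge or a diagonal $ab$ completes $avb$ to a closed walk of weight at most five. The arcs $ab$ and $vb$ do not cross, as that would give a loop at $b$. So the walk is a ring avoiding $Q$. One of the two assumed edges enters its disk and ends at an interior vertex, contrary to Lemma~\ref{lm-hit}.
\end{proof}

A vertex $v\notin Q$ is {\em tight} if $D(v)=7$. The seven entries of its link are then distinct and differ from $v$. A tight vertex is {\em sheltered} if it has no neighbor in $Q$. The next two lemmas reduce sheltered vertices by identifying two vertices with equal labels.

Both lemmas use the following construction. Let $S$ consist of one tight vertex, or of two adjacent tight vertices. In every $4$-face that has exactly one vertex in $S$, add the diagonal avoiding that vertex as an edge. Then delete $S$. This leaves a disk face, the {\em hole} of $S$. Consecutive corners of the hole were on a common face of $K$, and all their labels lie in a ball of radius two.

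\begin{lemma}
\label{lm-identify}
Let $a$ and $b$ be distinct vertices on the hole of $S$ that have equal labels and are not cyclic neighbors. Then $G-S$ has a coloring in which $a$ and $b$ have the same color.
\end{lemma}

\begin{proof}
Add an edge $ab$ across the hole, fill its two sides by Lemma~\ref{lm-fill}, and contract $ab$. By (O1) and (O2), the new map has a good labeling, so it is cyclically $7$-colorable by minimality. Any two cyclic neighbors of $K$ outside $S$ are still distinct and on a common face.
\end{proof}

\begin{lemma}
\label{lm-four}
Every sheltered vertex $v$ has degree four. Thus $t(v)=1$ and $q(v)=3$.
\end{lemma}

\begin{proof}
Since $t(v)+2q(v)=7$, the degree of $v$ is at least four. Suppose that it is at least five. The labels of the neighbors of $v$, in cyclic order, form a closed walk in the star centered at $\pi(v)$.

We claim that two non-consecutive neighbors $a$ and $b$ have equal labels. If two different leaves of the star occur, then the center occurs on each of the two arcs between them. Otherwise, at most two labels occur, so one of them occurs three times, and two of these occurrences are not consecutive.

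By Lemma~\ref{lm-local}(c), $a$ and $b$ are not cyclic neighbors. Lemma~\ref{lm-identify} with $S=\{v\}$ gives a coloring of $G-v$ with at most six colors on the link of $v$. It extends to $G$, a contradiction.
\end{proof}

A sheltered vertex of degree four need not have two opposite neighbors with equal labels. However, two such vertices on one triangle always allow an identification.

\begin{lemma}
\label{lm-pair}
No $3$-face has two sheltered vertices.
\end{lemma}

\begin{proof}
Suppose that $v$ and $v'$ are sheltered and $vv'h$ is a face. By Lemma~\ref{lm-four}, all other faces at $v$ and $v'$ have size four. Let $vv'y'y$ be the other face containing the edge $vv'$. Denote the neighbors of $v$ by $h,v',y,p$ and those of $v'$ by $h,v,y',p'$, in cyclic order. The hole of $\{v,v'\}$ is bounded by $hpyy'p'$.

Each of the four pairs
$$\{h,y\},\qquad \{h,y'\},\qquad \{p,y'\},\qquad \{p',y\}$$
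lies in the link of $v$ or of $v'$. By Lemma~\ref{lm-local}(c), none of them is a pair of cyclic neighbors. Suppose that one of the pairs has equal labels, and assume by symmetry that it lies in the link of $v$. By Lemma~\ref{lm-identify}, we can color $G-\{v,v'\}$ so that this pair has one color. We then color $v'$, which has only six colored cyclic neighbors, and finally $v$. This is a contradiction, so each of the four pairs has different labels.

The labels of $y,p,h,p',y'$ form a walk in a tree. If $\pi(y)\ne\pi(y')$, then this walk traverses the edge from $\pi(y)$ to $\pi(y')$ in one of its four steps. Each of the four possibilities gives equal labels to one of the pairs above. Hence $\pi(y)=\pi(y')$, and the labels of $p$, $h$ and $p'$ all differ from $\pi(y)$. These three labels therefore lie in one component of the tree with $\pi(y)$ deleted. Both $\pi(p)$ and $\pi(p')$ are adjacent to $\pi(y)$, and so $\pi(p)=\pi(p')$.

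Among the cyclic neighbors of $v'$, the vertices $v$, $h$ and $y$ share a face with $p$, and the other four lie on faces containing $p'$. Thus we may relabel $v'$ by $\pi(p)$, using (O3). Now $v'$ and $p$ are opposite neighbors of $v$ with equal labels, and they are not cyclic neighbors by Lemma~\ref{lm-local}(c). Lemma~\ref{lm-identify} with $S=\{v\}$ gives a coloring of $G-v$ that extends to $v$, a contradiction.
\end{proof}

It remains to treat regions where all cyclic degrees are at most eight. Here no identification in the map is needed, because we can force two vertices to have the same color directly. From now on, distances are measured in $G$.

We color greedily. A vertex of cyclic degree at most eight can be colored if it has two uncolored cyclic neighbors. It can also be colored if it has one uncolored cyclic neighbor and two cyclic neighbors of the same color. If a vertex appears more than once in an ordering below, it is colored at its last appearance.

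\begin{lemma}
\label{lm-lone}
Every sheltered vertex $v$ is at distance at most two from a vertex that belongs to $Q$ or has cyclic degree at least nine.
\end{lemma}

\begin{proof}
Suppose not. Let $x_1,x_2,x_3,x_4$ be the neighbors of $v$, named so that the faces at $v$ are $vx_4x_1$ and $vx_iw_ix_{i+1}$ for $i=1,2,3$. The link of $x_4$ has the form $x_1,v,x_3,w_3,y_1,\ldots,y_k$ with $k\in\{3,4\}$, and its entries are distinct by Lemma~\ref{lm-local}(b). Let $Z$ consist of $v$, its link, and $y_1,\ldots,y_k$. Color $G-Z$ by Lemma~\ref{lm-delete}.

The link of $x_3$ has five entries in $Z$, namely $w_2,x_2,v,x_4,w_3$. The link of $x_1$ contains $w_1,x_2,v,x_4$, and the next entry is $y_k$ or $y_{k-1}$, according as the other face at the edge $x_1x_4$ has size three or four. So each of $x_1$ and $x_3$ has at least four available colors out of seven. They are not cyclic neighbors by Lemma~\ref{lm-local}(c), and we give them the same color.

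Now color $y_k,\ldots,y_1,w_3,w_2,w_1,x_2,x_4,v$ in this order. When $y_i$ is colored, $x_4$ and the preceding entry of the link of $x_4$ are uncolored. When $w_i$ is colored, $v$ and one of $x_2$ and $x_4$ are uncolored. Each of $x_2$ and $x_4$ has the uncolored neighbor $v$ and has both $x_1$ and $x_3$ in its link. Finally, the link of $v$ has at most six colors. We have colored $G$, a contradiction.
\end{proof}

\begin{lemma}
\label{lm-grid}
There is no vertex $o$ such that every vertex $u$ at distance at most three from $o$ satisfies $u\notin Q$, $t(u)=0$ and $q(u)=4$.
\end{lemma}

\begin{proof}
Suppose that $o$ exists. Unfolding the faces around $o$, we assign a vertex of $K$ to each point of $\{-3,\ldots,3\}^2$. The origin is assigned $o$, and the link of each point of $\{-2,\ldots,2\}^2$ consists of the eight points around it. Let $Z$ be the set of vertices assigned to the points of
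$$\bigl(\{-1,0,1\}\times\{-2,-1,0,1\}\bigr)\cup\{(1,2),(2,1)\}.$$
Call the four points $(\pm1,0)$ and $(\pm1,-1)$ {\em marked}.

We check that a marked point is not the same vertex as any other of these fourteen points. By Lemma~\ref{lm-local}(b), two of the points are distinct vertices if both their coordinates differ by at most two. This leaves $(2,1)$ against $(-1,0)$ and $(-1,-1)$, and $(1,2)$ against $(\pm1,-1)$. The point $(2,1)$ is a cyclic neighbor of $(1,0)$, while $(-1,0)$ and $(-1,-1)$ are not, by Lemma~\ref{lm-local}(c) applied at $o$. Similarly, $(1,2)$ is a cyclic neighbor of $(0,1)$, while $(\pm1,-1)$ are not.

Color $G-Z$ by Lemma~\ref{lm-delete}. Each marked point has at least five entries of its link in $Z$, and $(1,0)$ has six. So each has at least four available colors, and $(1,0)$ has at least five. Thus $(-1,-1)$ and $(1,-1)$ have a common available color, and $(-1,0)$ and $(1,0)$ have at least two. Neither pair is a pair of cyclic neighbors, by Lemma~\ref{lm-local}(c). Give one color to the first pair and a different color to the second pair.

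Color the remaining points in the order
$$(2,1),\ (1,2),\ (\pm1,1),\ (\pm1,-2),\ (0,-2),\ (0,1),\ (0,-1),\ (0,0).$$
Each of the first six points has two cyclic neighbors later in the order. Each of the next three has one later cyclic neighbor and a marked pair in its link. The link of $(0,0)$ contains both marked pairs, so it has at most six colors. We have colored $G$, a contradiction.
\end{proof}

\section{Discharging rules}
\label{sect-rules}

Give each vertex $v$ the charge $D(v)-8$, each $3$-face the charge $1$, and each $4$-face the charge $0$. Suppose that $K$ has $n$ vertices, $f_3$ faces of size three and $f_4$ faces of size four. The cyclic degrees add up to $3f_3+8f_4$, and Euler's formula gives $n=2-g+f_3/2+f_4$. Hence the total charge is
$$(3f_3+8f_4)-8n+f_3=8g-16.$$
We move charge by two rules.

\begin{description}
\item[Rule Q] Each vertex of $Q$ sends $1$ unit along each incident edge whose other end is tight.
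\item[Rule T] Each $3$-face sends $1$ unit to its sheltered vertex, if it has one.
\end{description}

A $3$-face with no sheltered vertex is {\em idle}. Every $3$-face incident with a vertex of $Q$ is idle. A vertex $v\notin Q$ is {\em heavy} if $D(v)\ge9$.

\section{Final charge of faces and vertices}
\label{sect-final}

Only the vertices of $Q$ can end with negative charge.

\begin{lemma}
\label{lm-charge}
The final charge is non-negative for every face and every vertex outside $Q$. It equals $1$ for an idle face, it is at least $D(v)/9$ for a heavy vertex $v$, and it is at least $q(v)-8$ for a vertex $v\in Q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm-pair}, a $3$-face sends at most one unit, and an idle face sends nothing. A vertex $v\notin Q$ sends nothing, and $D(v)\ge7$ by Lemma~\ref{lm-local}(a). If $v$ is tight, it receives a unit by Rule~T when it is sheltered (see Lemma~\ref{lm-four}), and by Rule~Q otherwise. If $v$ is heavy, then $D(v)-8\ge D(v)/9$. A vertex $v\in Q$ sends at most $t(v)+q(v)$ units, which leaves at least $q(v)-8$.
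\end{proof}

Let $R$ consist of $Q$, the heavy vertices, and the vertices of idle faces. We show that $R$ is small and that every vertex is close to it.

\begin{lemma}
\label{lm-size}
The map $K$ has at most $cg$ vertices, where $c$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $m$ be the number of idle faces. Lemma~\ref{lm-charge} gives
$$m+\sum_{v\in Q}q(v)+\frac19\sum_{v\ \mathrm{heavy}}D(v)\le 8g+8|Q|.$$
Moreover, $\sum_{v\in Q}t(v)\le3m$. At most $3m$ vertices of $R$ are neither heavy nor in $Q$, and each has cyclic degree at most eight. Therefore
$$\sum_{v\in R}D(v)\le27(8g+8|Q|).$$
Every vertex outside $R$ has at most eight cyclic neighbors. So the number of vertices at distance at most seven from $R$ is at most $8^8\cdot27(8g+8|Q|)$. By Lemma~\ref{lm-hit}, this is at most $cg$ for an absolute constant $c$.

Suppose that some vertex $o$ has no vertex of $R$ within distance seven. If a vertex at distance at most three from $o$ lies on a $3$-face, then this face is not idle. Its sheltered vertex is at distance at most four from $o$, and this contradicts Lemma~\ref{lm-lone}. Otherwise, every vertex $u$ at distance at most three from $o$ has $t(u)=0$ and $7\le D(u)\le8$, and hence $q(u)=4$. This contradicts Lemma~\ref{lm-grid}.
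\end{proof}

The constant in Lemma~\ref{lm-size} does not depend on $\Gamma$, and we use it in Theorem~\ref{thm-labels}. Every cycle of $K$ is then shorter than the girth of $\Gamma$, so it is trivial. Since $K$ is a map, all closed curves in $\Sigma$ are trivial. As $\pi$ is good, we get $g\le1$. This contradiction proves Theorem~\ref{thm-labels}.

\section{From labelings to width}
\label{sect-proofs}

We now construct good labelings. By Theorem~\ref{thm-known}, we may assume that $g\ge2$ throughout this section.

\begin{proof}[Proof of Theorem~\ref{thm-handles}]
Take $c$ to be an integer, and put $C=c+2$, $M=cg+1$ and $h=\lfloor g/2\rfloor$. Let $\Gamma$ consist of $h$ cycles of length $M$ that share one vertex $0$ and are otherwise disjoint. In the $i$-th annulus, choose disjoint non-contractible cycles $C_0,\ldots,C_M$ of $K$, numbered in order. For $0\le j<M$, label the vertices on $C_j$ and those strictly between $C_j$ and $C_{j+1}$ by the $j$-th vertex of the $i$-th cycle of $\Gamma$, counted from $0$. Label all remaining vertices by $0$. Each face lies between two consecutive chosen cycles or carries only the label $0$, so this is a labeling.

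To see that it is good, we use homology with coefficients in $\mathbb{Z}_2$. The core curves of the annuli are disjoint, two-sided, and together non-separating. They span a subspace $U$ of $H_1(\Sigma)$ of dimension $h$ on which the intersection form vanishes. The form therefore has rank $g-2h\le1$ on $U^\perp$. The intersection number of a closed curve with the $i$-th core is the parity of the number of times its image goes around the $i$-th cycle of $\Gamma$. So if all closed curves in a compact connected subsurface $S$ are trivial, then $H_1(S)$ maps into $U^\perp$. The rank of the intersection form on $H_1(S)$ is the Euler genus of $S$, which is thus at most one. Theorem~\ref{thm-labels} now applies.
\end{proof}

To find the annuli, we use a theorem of Robertson and Seymour~\cite{rs} (see also~\cite[Section 5.9]{mt}): for every map $H$ on a surface other than the sphere, every map on that surface of sufficiently large face-width has $H$ as a surface minor.

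\begin{lemma}
\label{lm-wide}
For every surface $\Sigma$ there is an integer $k$ such that every map on $\Sigma$ with faces of size at most four and with no non-contractible cycle of length less than $k$ is cyclically $7$-colorable.
\end{lemma}

\begin{proof}
The surface $\Sigma$ contains $\lfloor g/2\rfloor$ disjoint annuli whose union has a connected complement. Fix a map $H$ that has $Cg$ disjoint cycles going around each of them. A map $K$ as in the statement has face-width at least $k/2$, because any two corners of a face are joined by a boundary walk of length at most two. For large $k$, it has $H$ as a surface minor. The chosen cycles of $H$ correspond to disjoint cycles of $K$ that are arranged in the same way, up to a homeomorphism. So Theorem~\ref{thm-handles} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $k$ from Lemma~\ref{lm-wide}, and let $w=2k$. Consider a graph $1$-embedded in $\Sigma$ with width at least $w$. Around each crossing, draw four new edges that closely follow the crossing edges, and then delete the crossing edges. They become the diagonals of a $4$-face. Each new edge is homotopic to a walk of length two through the crossing, so every non-contractible cycle has length at least $k$. Add paths of length $k$ inside the other faces until the result is a map $K_0$. This creates no cycle of length less than $k$.

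Consider a face of $K_0$ that does not come from a crossing, and let $\ell$ be its size. Draw $k$ nested cycles of length $\ell$ inside it. Join the boundary of the face to the first cycle, and each cycle to the next, by $\ell$ edges that form $4$-faces. Join the innermost cycle to a new central vertex. Let $K$ be the map obtained by doing this in all such faces.

A cycle of $K$ of length less than $k$ that contains a central vertex lies inside a face of $K_0$. Any other cycle of length less than $k$ projects to a homotopic closed walk in $K_0$ that is no longer. In both cases the cycle is contractible. By Lemma~\ref{lm-wide}, $K$ has a cyclic $7$-coloring. Each edge of the original graph is an edge or a diagonal of $K$, so this coloring restricts to a proper one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-vf}]
Place a new vertex in each face, join it to all corners of that face, and delete the original edges. All faces of the resulting map have size four, and its shortest non-contractible cycle has length twice the original face-width. Its cyclic colorings are the required colorings, so Lemma~\ref{lm-wide} applies.
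\end{proof}

\section{Final remarks}

Theorem~\ref{thm-main} leaves two possible values for the optimal bound.

\begin{problem}
Is every graph $1$-embedded in a fixed surface with sufficiently large width $6$-colorable?
\end{problem}

Our reductions keep the handles long but allow them to become arbitrarily thin, and the maps $C_3\,\square\,C_m$ show that thin handles can force seven colors. A proof for six colors would therefore have to control their thickness as well. Our identifications also rely on a common set of colors, so it remains open whether the list bound of Albertson and Mohar can be lowered to seven.

\end{document}
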